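\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\spn}{\operatorname{span}}

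\title[Multiplicities and multisections]{Multiplicities and multisections of the complex orthogonal Gelfand-Zeitlin system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the least multiplicity of every fibre of the Kostant-Wallach map of $\fso(n,\C)$. It is an explicit power of two, it divides the multiplicity at every point of the fibre, and it is attained at a regular element. In particular, we find exactly which fibres contain strongly regular elements. We also construct an orthogonal Hessenberg space, on which the map is finite and flat, and we prove that the least degree of a multisection is $2^{r(r-1)/2}$, where $r$ is the rank. These results sharpen the surjectivity theorem of Colarusso and Evens.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In their study of the complex Gelfand-Zeitlin system on $\fgl(n,\C)$, Kostant and Wallach proved that the Hessenberg matrices form a section of the moment map (Theorem 2.3 of \cite{KW}). Every fibre therefore contains a \emph{strongly regular} element, that is, a point where the moment map is a submersion. For $\fso(n,\C)$, Colarusso and Evens proved that the moment map is surjective and that each fibre contains a regular element (Theorem 1.1 of \cite{CE}). They deduced complete integrability on regular adjoint orbits, which Panyushev and Yakimova later extended to all orbits \cite{PY}. Colarusso and Evens also showed that for $n>3$ the nilfibre has no strongly regular element, so that there is no section. In this paper we measure exactly, both fibre by fibre and globally, how far the orthogonal moment map is from having a section.

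To state the results, let $\fg=\fso(n,\C)$, $n\geq 3$, be the Lie algebra of skew-symmetric matrices. Let $r$ be its rank and $d$ its number of positive roots. For $x\in\fg$, let $x_i$ be the upper left $i\times i$ corner of $x$. The moment map, or Kostant-Wallach (KW) map,
\[
\Phi:\fg\to\fc=\fc_2\times\dots\times\fc_n,\qquad \fc_i=\fso(i)/\!/SO(i),
\]
records the characteristic polynomials $p_i$ of the $x_i$ and, for even $i$, their Pfaffians. Our first result is a replacement for the Hessenberg matrices.

\begin{thm}\label{thm:hessintro} (see Theorem \ref{thm:hess})
There is an explicit affine subspace $\Hs_n\subset\fg$, consisting of regular elements, such that $\Phi:\Hs_n\to\fc$ is finite and flat of degree $2^{d}$.
\end{thm}

The proof also identifies the fields of characteristic different from $2$ over which $\Phi$ is surjective for all $n$ (Proposition \ref{p:fields}).

For $x\in\fg$, let $\mult(x)$ be the Hilbert-Samuel multiplicity at $x$ of the scheme-theoretic fibre $\Phi^{-1}(\Phi(x))$. It equals $1$ exactly when $x$ is strongly regular. For $c\in\fc$, let $m_i$ be the multiplicity of $0$ as a root of $p_i$. Call $S\subset\{2,\dots,n\}$ a \emph{cover} if it meets $\{i,i+1\}$ for $i=2,\dots,n-1$, and put
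\begin{equation}\label{eq:delta}
w_i=\max\Big(0,\Big\lfloor\frac{m_i-1}{2}\Big\rfloor\Big),\qquad
\delta(c)=\min_{S\text{ a cover}}\ \sum_{i\in S}w_i .
\end{equation}
Our main result is the following sharp form of the theorem of Colarusso and Evens.

\begin{thm}\label{thm:multintro} (see Theorem \ref{thm:mult})
Let $c\in\fc$. Then $2^{\delta(c)}$ divides $\mult(x)$ for every $x\in\Phi^{-1}(c)$, and $\Phi^{-1}(c)$ contains a regular element $x$ of $\fg$ with $\mult(x)=2^{\delta(c)}$.
\end{thm}

In particular, $\Phi^{-1}(c)$ contains a strongly regular element if and only if no two consecutive $m_i$ are both at least $3$ (Corollary \ref{c:sreg}). In \cite{CE} this question is settled for the nilfibre and for fibres in which consecutive corners have disjoint spectra, and the general case is deferred to later work.

A \emph{multisection} of $\Phi$ is an irreducible closed subvariety $X\subset\fg$ such that $X\to\fc$ is dominant and generically finite. Its degree is $[\C(X):\C(\fc)]$.

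\begin{thm}\label{thm:indexintro} (see Theorem \ref{thm:index})
The degree of every multisection of $\Phi$ is divisible by $2^{r(r-1)/2}$, and there is a multisection of exactly this degree.
\end{thm}

Thus for $n>3$ there is not even a rational section. We also find the least degree on each regular orbit (Corollary \ref{c:orbits}). One might hope to combine Theorems \ref{thm:hessintro} and \ref{thm:indexintro} into a multisection of least degree that is finite over all of $\fc$. We prove that this is impossible for $n=5$ (Proposition \ref{p:five}). We do not determine the least degree of a multisection that is finite over $\fc$.

The lower bounds use iterated Laurent series fields, a standard device in the theory of quadratic forms and division algebras (see \cite{TW}). The invariant in Theorem \ref{thm:indexintro} is of the same kind as Grothendieck's torsion index \cite{Gro}. For the upper bounds, we use the classical formalism of linking forms to replace the matrices $t-x_i$ by polynomial matrices of size at most $3$.

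Section \ref{s:prelim} fixes notation and collects the tools we need. Section \ref{s:hess} treats the Hessenberg space. Section \ref{s:mult} proves Theorem \ref{thm:multintro}, and Section \ref{s:multisections} applies its methods to multisections.

\section{Preliminaries}\label{s:prelim}

In this section, we describe the KW map in terms of polynomials and recall the facts about multiplicities used later.

\subsection{Notation and the KW map}

\begin{nota}\label{nota:main}
\begin{enumerate}
\item We write $\ii=\sqrt{-1}$, $r=\lfloor n/2\rfloor$ and $s=\lfloor (n-1)/2\rfloor$. Then $d=rs$ and $\dim\fc=\dim\fg-d$.
\item For a polynomial or Laurent series $f(t)$, let $\bar f(t)=f(-t)$. For a matrix $M$ with such entries, let $M^*=\bar M^{\top}$. We call $M$ \emph{skew-hermitian} if $M^*=-M$. If $x$ is skew-symmetric, then $t-x$ is skew-hermitian.
\item For odd $i$, we identify $\fc_i$ with the monic odd polynomials $p_i$ of degree $i$. For even $i$, we identify it with the pairs $(p_i,P_i)$, where $p_i$ is monic and even of degree $i$ and $p_i(0)=P_i^2$. The map $\Phi$ is given by $p_i=\det(t-x_i)$ and $P_i=\Pf(x_i)$. We put $p_1=t$.
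\item We write $\fg(R)$ and $\fc(R)$ for the points with coordinates in a commutative ring $R$. We let $\Oh_c$ be the completed local ring of $\fc$ at $c$. A $\C[\fc]$-algebra $R$ has a \emph{tautological point} in $\fc(R)$.
\end{enumerate}
\end{nota}

This map differs from the one in \cite{CE} only by a change of basis of $\C^n$ and a polynomial automorphism of the target.

\begin{rem}\label{r:signs}
Conjugation by a diagonal matrix with entries $\pm1$ multiplies $\Pf(x_i)$ by the product of the first $i$ entries. Hence, over a domain, a point of $\fc$ lies in the image of $\Phi$ as soon as its polynomials $p_i$ are realized by some $x$.
\end{rem}

\begin{rem}\label{r:regular}
If the minimal polynomial of $x\in\fg$ has degree at least $2s+1$, then $x$ is regular. Indeed, the Jordan types at $\lambda$ and $-\lambda$ agree, so each nonzero eigenvalue has a single block. The type at $0$ is $(m)$ or $(m-1,1)$, which is the type of a regular nilpotent element of $\fso(m)$.
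\end{rem}

\subsection{Norms of polynomials}

\begin{lem}\label{l:norm}
For $k\geq1$, the map
\[
\Nm_k:\{\text{monic polynomials of degree }k\}\to\fc_{2k},\qquad
g\mapsto\big((-1)^kg\bar g,\ \ii^kg(0)\big),
\]
is finite and flat of degree $2^{k-1}$.
\end{lem}

\begin{proof}
Give the coefficients of $g$ the weights $1,\dots,k$. The coordinates of $\Nm_k$ are homogeneous of weights $2,4,\dots,2k-2$ and $k$, and their only common zero is $g=t^k$. So they form a homogeneous system of parameters, and the degree is $2\cdot4\cdots(2k-2)\cdot k/k!=2^{k-1}$.
\end{proof}

The next lemma is a form of the Desnanot-Jacobi identity.

\begin{lem}\label{l:jacobi}
Let $L$ be a field of characteristic different from $2$, let $x\in\fg(L)$, and let $2\leq i\leq n-1$. Then $p_{i-1}p_{i+1}\equiv\pm g\bar g \pmod{p_i}$ for some $g\in L[t]$.
\end{lem}

\begin{proof}
The Schur complement $\Sigma$ of $t-x_{i-1}$ in $t-x_{i+1}$ is a skew-hermitian $2\times2$ matrix, and $p_{i-1}\Sigma$ has polynomial entries. We have $\Sigma_{11}=p_i/p_{i-1}$ and
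$p_{i+1}/p_{i-1}=\Sigma_{11}\Sigma_{22}+\Sigma_{12}\overline{\Sigma_{12}}$.
Multiply by $p_{i-1}^2$ and take $g=p_{i-1}\Sigma_{12}$.
\end{proof}

\subsection{Multiplicities}

We need the dimension of the fibres. The following fact is announced in the last remark of \cite{CE}, and its analogue for $\fgl(n)$ is due to Ovsienko \cite{Ov}. We use it only as a tool, and include a proof by the usual isotropy argument of \cite{CG}.

\begin{lem}\label{l:dim}
The nonempty fibres of $\Phi$ are complete intersections of dimension $d$.
\end{lem}

\begin{proof}
The map $\Phi$ has $\dim\fg-d$ homogeneous coordinates, so it suffices to prove $\dim\Phi^{-1}(0)\leq d$. Let $i\geq3$. The diagonal subgroup $K=SO(i-1)$ of $SO(i)\times SO(i-1)$ has finitely many orbits on the flag variety of this product, and $\fk^\perp=\{(y,-y_{i-1}):y\in\fso(i)\}$ (Section 3 of \cite{CE}). For a nilpotent orbit $O$ of the product, $O\cap\fk^\perp$ is therefore a finite union of sets $K\cdot(O\cap\fn\cap\fk^\perp)$, with $\fn$ the nilradical of a Borel subalgebra. The variety $O\cap\fn$ is isotropic in $O$ (Theorem 3.3.7 of \cite{CG}), and the tangent space to a $K$-orbit is symplectically orthogonal to every tangent vector lying in $\fk^\perp$. Hence $O\cap\fk^\perp$ is isotropic, and so are its subvarieties (Proposition 1.3.30 of \cite{CG}).

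A component of $\Phi^{-1}(0)$ has a smooth dense open subset $Z$ on which each $x_i$ stays in one nilpotent orbit $O_i$. By the above, the symplectic forms of $O_i$ and $O_{i-1}$ have the same pullback to $Z$. As $O_2=\{0\}$, the variety $Z$ is isotropic in $O_n$, and $\dim Z\leq\frac12\dim O_n\leq d$.
\end{proof}

The fibres are thus Cohen-Macaulay, and $\mult(x)=1$ if and only if $x$ is strongly regular.

\begin{lem}\label{l:mult}
Let $c\in\fc$.
\begin{enumerate}
\item For $x\in\Phi^{-1}(c)$, there is an $\Oh_c$-algebra $R$, free of rank $\mult(x)$, whose tautological point lies in $\Phi(\fg(R))$.
\item Let $R\supset\Oh_c$ be a local domain, finite of rank $D$ over $\Oh_c$. Suppose that $\Phi$ maps $\tilde x\in\fg(R)$ to the tautological point, and let $x\in\fg$ be the reduction of $\tilde x$. Then $\mult(x)\leq D$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since the fibre is Cohen-Macaulay, $\mult(x)$ is the length at $x$ of its intersection with a general affine subspace of codimension $d$ through $x$. The completed local ring $R$ of this subspace at $x$ is regular of dimension $\dim\fc$ and finite over $\Oh_c$. It is therefore free, and its rank is this length.

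(2) We use Serre's inequality (Chapter V.B of \cite{Se}). It states that if $A$ is a power series ring over a field, and $V,W$ are finite $A$-modules of complementary dimensions with $V\otimes_A W$ of finite length, then
\[
\sum_j(-1)^j\operatorname{length}\operatorname{Tor}^A_j(V,W)\geq e(V)e(W),
\]
where $e$ is the Hilbert-Samuel multiplicity. Let $A$ be the completed local ring of $\fg$ at $x$, let $V$ be that of the fibre, and let $W=R$. The coordinates of $\Phi-c$ form a regular sequence in $A$, so the left side is the Euler characteristic of their Koszul complex on $R$. They are also regular parameters of $\Oh_c$, so this Euler characteristic is $D$.
\end{proof}

\section{Orthogonal Hessenberg matrices and surjectivity of $\Phi$}\label{s:hess}

In this section, we construct an affine subspace on which inverting $\Phi$ amounts to writing even polynomials in the form $g\bar g$.

\subsection{The Hessenberg space}
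Let $e_1,\dots,e_n$ be the standard basis. Put $\nu_0=e_1$ and $\nu_l=e_{2l}+\ii e_{2l+1}$ for $1\leq l\leq s$. Then $\nu_j^\top\nu_l=0$ unless $j=l=0$. Define
\[
\Hs_n=\{x\in\fg:\ x\nu_l-\nu_{l-1}\in\spn(\nu_l,\dots,\nu_s)\text{ for }l=1,\dots,s\}.
\]
This is one of the spaces $f+\fb$ studied by Kostant \cite{Ko}, with $\fb$ the stabilizer of the isotropic flag spanned by $\nu_s,\dots,\nu_1$. What matters here is the position of $\fb$ relative to the chain of corners. We put $\Hs_1=\{0\}$.

\begin{thm}\label{thm:hess}
The elements of $\Hs_n$ are regular, and $\Phi:\Hs_n\to\fc$ is finite and flat of degree $2^d$.
\end{thm}

\begin{lem}\label{l:cyclic}
Let $y\in\Hs_{2k+1}$, and put $p=\det(t-y)$, $\nu=\nu_k$, $\epsilon=(-1)^k$ and $h(u,v)=u^\top(t-y)^{-1}v$. Then $\nu,y\nu,\dots,y^{2k}\nu$ is a basis of $\C^{2k+1}$. For polynomials $\phi,\psi$ with $\deg\phi+\deg\psi\leq2k$, we have
\[
h(\phi(y)\nu,\psi(y)\nu)=\epsilon\bar\phi\psi/p .
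\]
\end{lem}

\begin{proof}
For $j\leq k$ we have $y^j\nu\in\nu_{k-j}+\spn(\nu_{k-j+1},\dots,\nu_k)$. Since $y$ is skew-symmetric, it follows that $\nu^\top y^j\nu$ is $0$ for $j<2k$ and $\epsilon$ for $j=2k$. The Gram matrix of the vectors $y^j\nu$ is thus anti-triangular with determinant $\pm1$. Further, $p\,h(\nu,\nu)$ is a polynomial of the form $\epsilon+O(t^{-1})$, so $h(\nu,\nu)=\epsilon/p$. The two sides of the asserted formula now agree modulo $\C[t]$, and both are $O(t^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hess}]
For $x\in\Hs_n$, the same Gram matrix shows that $\nu_s,x\nu_s,\dots,x^{2s}\nu_s$ are independent. So $x$ is regular by Remark \ref{r:regular}. We prove the second assertion by induction.

Let $n=2l+1$, and write
\[
x=\begin{pmatrix}y&u&v\\-u^\top&0&a\\-v^\top&-a&0\end{pmatrix},\qquad y=x_{2l-1}.
\]
Then $x\nu_l=u+\ii v+\ii a\nu_l$. If $u+\ii v=\nu_{l-1}$ and $1\leq j<l$, then $(u+\ii v)^\top\nu_j=0$, and hence $x\nu_j-y\nu_j\in\C\nu_l$. Thus $x\in\Hs_{2l+1}$ if and only if $y\in\Hs_{2l-1}$ and $u+\ii v=\nu_{l-1}$.

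Apply Lemma \ref{l:cyclic} with $k=l-1$, so that $p=p_{2l-1}$. Write $u=\phi(y)\nu_{l-1}$ with $\deg\phi\leq2l-2$, and put
\[
g=(t-\ii a)p+\epsilon\bar\phi .
\]
Then $x\mapsto(y,g)$ is an isomorphism from $\Hs_{2l+1}$ to the product of $\Hs_{2l-1}$ with the space of monic polynomials of degree $2l$. The Schur complement of $t-y$ in $t-x$ is
\[
\Sigma=\begin{pmatrix}t+h(u,u)&-a+h(u,v)\\a+h(v,u)&t+h(v,v)\end{pmatrix},
\]
and the lemma gives
\[
\begin{pmatrix}1&0\\1&\ii\end{pmatrix}\Sigma\begin{pmatrix}1&1\\0&\ii\end{pmatrix}
=\frac1p\begin{pmatrix}p_{2l}&g\\ \bar g&\epsilon\end{pmatrix}.
\]
Since $\det\Sigma=p_{2l+1}/p$, taking determinants yields
\begin{equation}\label{eq:key}
g\bar g=p\,p_{2l+1}+\epsilon p_{2l}.
\end{equation}
In particular $g(0)^2=\epsilon P_{2l}^2$. As $\Hs_{2l+1}$ is irreducible, $(-1)^lg(0)=\gamma P_{2l}$ for a constant $\gamma$ with $\gamma^2=\epsilon$. Consider the map
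\[
\fc_{2l}\times\fc_{2l+1}\to\fc_{4l},\qquad
(p_{2l},P_{2l},p_{2l+1})\mapsto(Q,\gamma P_{2l}),\quad Q=p\,p_{2l+1}+\epsilon p_{2l}.
\]
It is an isomorphism whose inverse depends polynomially on $p$, because $p_{2l+1}$ and $\epsilon(p_{2l}-tp)$ are the quotient and remainder of $Q-\epsilon tp$ on division by $p$. By (\ref{eq:key}), the map $\Hs_{2l+1}\to\Hs_{2l-1}\times\fc_{2l}\times\fc_{2l+1}$ is thereby identified with $\mathrm{id}\times\Nm_{2l}$. It is finite and flat of degree $2^{2l-1}$. By induction, $\Phi$ is finite and flat of degree $2^{l^2}$ on $\Hs_{2l+1}$.

Now let $n=2s+2$. Let $y=x_{n-1}$, and let $u\in\C^{n-1}$ be the last column of $x$ without its final entry. Then $x\in\Hs_n$ if and only if $y\in\Hs_{n-1}$ and $u$ is orthogonal to $\nu_1,\dots,\nu_s$. The last condition says that $u\in\spn(\nu_0,\dots,\nu_s)$, that is, $u=\phi(y)\nu_s$ with $\deg\phi\leq s$. Lemma \ref{l:cyclic} gives
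\begin{equation}\label{eq:keyeven}
p_n=tp_{n-1}+(-1)^s\phi\bar\phi ,
\end{equation}
and as before $P_n$ is a fixed nonzero multiple of $\phi(0)$. The linear form $\phi(0)$ and the coefficients of $t^2,\dots,t^{2s}$ in $\phi\bar\phi$, which are $s$ quadratic forms, vanish together only at $\phi=0$. So $\Hs_n\to\Hs_{n-1}\times\fc_n$ is finite and flat of degree $2^s$. The total degree is $2^{s^2+s}=2^d$.
\end{proof}

\subsection{Other ground fields}

\begin{prop}\label{p:fields}
Let $k$ be a field of characteristic different from $2$. Then $\Phi:\fg(k)\to\fc(k)$ is surjective for all $n$ if and only if $k$ has no finite extension of even degree.
\end{prop}

\begin{proof}
Suppose that there is no such extension. Then every element $a$ of a finite extension of $k$ is a square in $k(a)$. If $\pi$ is the minimal polynomial of $a$, then $\pi(t^2)$ is the norm from $k(a)[t]$ of $(t-\sqrt a)(t+\sqrt a)$. Since constants are squares, every even polynomial in $k[t]$ has the form $g\bar g$. The derivations of (\ref{eq:key}) and (\ref{eq:keyeven}) are valid over $k$. Solving these equations in turn realizes any $p_2,\dots,p_n$, and Remark \ref{r:signs} applies.

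If $k$ has an extension of even degree, then by Galois theory some finite extension contains a nonsquare $a$. Let $\pi$ be its minimal polynomial, of degree $e$. Then $\varpi=\pi(t^2)$ is irreducible and $\bar\varpi=\varpi$, so $\varpi$ divides any nonzero $g\bar g$ to an even power. By Lemma \ref{l:jacobi}, the polynomials $p_{4e}=t^{4e}$, $p_{4e+1}=t\varpi^2$, $p_{4e+2}=t^{2e+2}\varpi$ are not realized over $k$.
\end{proof}

\section{Multiplicities of the fibres and strongly regular elements}\label{s:mult}

In this section, we prove our main result. Recall $m_i$, $w_i$ and $\delta(c)$ from (\ref{eq:delta}).

\begin{thm}\label{thm:mult}
Let $c\in\fc$.
\begin{enumerate}
\item For every $x\in\Phi^{-1}(c)$, the integer $\mult(x)$ is divisible by $2^{\delta(c)}$.
\item There is a regular element $x\in\Phi^{-1}(c)$ with $\mult(x)=2^{\delta(c)}$.
\end{enumerate}
\end{thm}

The lower bound comes from a matching in a bipartite graph, and the upper bound from a cover. They agree by K\"onig's theorem: in a finite bipartite graph, the largest size of a matching equals the least size of a set of vertices meeting all edges.

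\subsection{A deformation of $c$}\label{ss:deform}
Consider the bipartite graph with vertices $(i,j)$, where $2\leq i\leq n$ and $1\leq j\leq w_i$, in which every $(i,j)$ is joined to every $(i+1,k)$. If a set of vertices meets all edges, then the indices $i$ for which it contains all $w_i$ vertices $(i,j)$ form a cover. Such a set therefore has at least $\delta(c)$ elements. By K\"onig's theorem, we may choose a matching $E$ with $\delta(c)$ edges. We call $(i,j)$ the lower end and $(i+1,k)$ the upper end of an edge.

Introduce the following independent variables, $N$ in all:
\begin{itemize}
\item $a_{ij}$, for each vertex $(i,j)$ that is not the upper end of an edge in $E$;
\item $y_i$, for each even $i$ with $m_i>0$;
\item $z_e$, for each $e\in E$.
\end{itemize}
If $e\in E$ joins $(i,j)$ to $(i+1,k)$, put $a_{i+1,k}=a_{ij}(1+z_e)$. Write $p_i=t^{m_i}p_i^\circ$ for the polynomials of $c$, let $\Pi_i=\prod_ja_{ij}$, and set
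\[
\tilde p_i=p_i^\circ\cdot\prod_{j=1}^{w_i}(t^2-a_{ij})\cdot
\begin{cases}
t&\text{if $i$ is odd},\\
t^2-y_i^2\Pi_i^2&\text{if $i$ is even and } m_i>0,\\
1&\text{if } m_i=0.
\end{cases}
\]
In the second case, $\tilde p_i(0)$ is the square of a constant multiple $\tilde P_i$ of $y_i\Pi_i$. In the third case, put $\tilde P_i=P_i$. This defines a point $\tilde c$ of $\fc$ with polynomial coordinates, which becomes $c$ when all the variables vanish.

Let $F$ be the field of iterated Laurent series over $\C$ in the $N$ variables, taken in any order. It contains the power series ring, so $\tilde c$ is the tautological point of a homomorphism $\Oh_c\to F$. The field $F$ has a henselian valuation $\val$ with residue field $\C$ and value group $\Z^N$, and the values of the variables form a basis. The residue field is algebraically closed of characteristic zero. Hence a finite extension $L$ of $F$ with value group $\Gamma$ satisfies $[L:F]=[\Gamma:\Z^N]$ (see Appendix A of \cite{TW}).

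\begin{prop}\label{p:lower}
Let $A$ be a finite dimensional commutative $F$-algebra with $\tilde c\in\Phi(\fg(A))$. Then $2^{\delta(c)}$ divides $\dim_FA$.
\end{prop}

\begin{proof}
The dimension of $A$ is an integer combination of the degrees of its residue fields. So we may assume that $A$ is a field $L$, with value group $\Gamma$.

Let $e\in E$ have lower end $(i,j)$, and put $a_e=a_{ij}$. Since $E$ is a matching, the $a_e$ are distinct variables. Let $b_e\in F$ be the value at $t^2=a_e$ of the even polynomial $\tilde p_{i-1}\tilde p_{i+1}$. Let $\Lambda\subset\Z^N$ be spanned by the values of the $a$-variables and the $y$-variables. Up to a unit and a power of $a_e$, the element $b_e$ is a product of differences $a_e-a'$, where $a'$ is one of the $a_{i\pm1,k}$ or $y_{i\pm1}^2\Pi_{i\pm1}^2$. The upper end of $e$ contributes $-a_ez_e$. Every other $a'$ has $\val(a')\in\Lambda$ and $\val(a')\neq\val(a_e)$, so $\val(a_e-a')\in\Lambda$. Thus $b_e\neq0$ and
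\[
\val(b_e)\in\val(z_e)+\Lambda .
\]
It follows that the $2\delta(c)$ elements $\val(a_e),\val(b_e)$ are linearly independent in $\Z^N/2\Z^N$.

Since $t^2-a_e$ divides $\tilde p_i$, Lemma \ref{l:jacobi} gives $\pm b_e=\xi^2-a_e\eta^2$ with $\xi,\eta\in L$. If the two terms on the right have the same value, then $\val(a_e)\in2\Gamma$. Otherwise $\val(b_e)$ or $\val(a_eb_e)$ lies in $2\Gamma$. Hence, for each $e$, the kernel of $\Z^N/2\Z^N\to\Gamma/2\Gamma$ contains a nonzero vector of the plane spanned by $\val(a_e)$ and $\val(b_e)$. So the kernel has dimension at least $\delta(c)$. As $\Gamma\cong\Z^N$, the cokernel has the same dimension. The cokernel is a quotient of $\Gamma/\Z^N$, so $2^{\delta(c)}$ divides $[\Gamma:\Z^N]=[L:F]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult} (1)]
Take $R$ as in Lemma \ref{l:mult} (1), and apply Proposition \ref{p:lower} to $R\otimes_{\Oh_c}F$.
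\end{proof}

\subsection{Chains of skew-hermitian matrices}
Let $R$ be a domain containing $\C$. A skew-hermitian matrix $M$ over $R[t]$ is \emph{admissible} if the leading coefficient of $\det M$ lies in $\C^\times$. The matrices \emph{congruent} to $M$ are the $U^*MU$, where $U$ has entries in $R[t]$ and $\det U\in\C^\times$. Two admissible matrices are \emph{adjacent} if, after replacing them by congruent matrices, one of them arises from the other by deleting the last row and column. Either of the two may be the larger.

\begin{prop}\label{p:realize}
Let $c\in\fc(R)$ have polynomials $p_i$. Let $M_1=(t),M_2,\dots,M_n$ be admissible matrices such that $\det M_i\in\C^\times p_i$ and consecutive matrices are adjacent. Then there is $x\in\fg(R)$ such that $\Phi(x)=c$ and the cokernels of $t-x$ and $M_n$ are isomorphic $R[t]$-modules.
\end{prop}

For the proof, we attach to an admissible $k\times k$ matrix $M$ the module $V(M)=R[t]^k/MR[t]^k$ with its linking form
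\[
h([\xi],[\eta])=\xi^*M^{-1}\eta\ \in\ R(\!(t^{-1})\!)/R[t].
\]
Write $M\sim M'$ if there is an isomorphism $V(M)\to V(M')$ preserving the forms. This holds if $M'$ is congruent to $M$, or if $M'$ is the direct sum of $M$ and an admissible matrix with constant determinant. A \emph{bordering} of $M$ is an admissible matrix
\[
\widetilde M=\begin{pmatrix}M&u\\-u^*&b\end{pmatrix}.
\]
Its Schur complement is $\sigma=b+u^*M^{-1}u=\det\widetilde M/\det M$.

\begin{lem}\label{l:border}
\begin{enumerate}
\item The class of $\widetilde M$ under $\sim$ depends only on $\sigma$ and the isomorphism class of the triple $(V(M),h,[u])$.
\item Suppose that an admissible $M'$ arises from $M$ by deleting the last row and column. Then $M$ has a bordering $\widetilde M$ with $\widetilde M\sim M'$ and $\det\widetilde M=\det M'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $W$ be the module of pairs $([\eta],\theta)\in V(M)\oplus R(\!(t^{-1})\!)$ such that $\theta$ represents $h([u],[\eta])$. The map
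\[
R[t]^k\oplus R[t]\to W,\qquad(\eta,\beta)\mapsto([\eta],\ \beta+u^*M^{-1}\eta)
\]
is surjective. Its kernel is spanned by the first $k$ columns of $\widetilde M$, and it sends the last column to $([u],\sigma)$. So $V(\widetilde M)=W/R[t]([u],\sigma)$. By the block formula for $\widetilde M^{-1}$, the linking form of $([\xi],\theta)$ and $([\eta],\theta')$ is $h([\xi],[\eta])+\bar\theta\sigma^{-1}\theta'$. This description uses only the stated data.

(2) Let $\widetilde M$ be the bordering with $u=e_k$ and $b=0$. For the form with Gram matrix $\widetilde M$, the vector $e_{k+1}$ pairs to $\pm1$ with $e_k$ and to zero with all other basis vectors, including itself. Adding multiples of $e_{k+1}$ to $e_1,\dots,e_{k-1}$, we can make these vectors orthogonal to $e_k$ without changing their Gram matrix $M'$. This turns $\widetilde M$ into the direct sum of $M'$ and a $2\times2$ matrix of determinant $1$.
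\end{proof}

\begin{proof}[Proof of Proposition \ref{p:realize}]
We construct $x_i$ with $\det(t-x_i)=p_i$ and $t-x_i\sim M_i$ by induction, starting from $x_1=0$. Suppose that $x_i$ is given. After replacing $M_i$ by a congruent matrix, we find a bordering $\widetilde M$ of $M_i$ with $\widetilde M\sim M_{i+1}$ and $\det\widetilde M\in\C^\times p_{i+1}$. Here we use Lemma \ref{l:border} (2) if $M_{i+1}$ is the smaller matrix. Scaling the last row and column by a constant, we may assume that $\sigma=p_{i+1}/p_i$.

Every class in $V(t-x_i)$ contains a constant vector. Let $u_0\in R^i$ represent the class corresponding to $[u]\in V(M_i)$, and define $x_{i+1}$ by
\[
t-x_{i+1}=\begin{pmatrix}t-x_i&u_0\\-u_0^\top&t\end{pmatrix}.
\]
Let $\sigma_0$ be the Schur complement of this bordering. Both $\sigma$ and $\sigma_0$ represent $h([u],[u])$, and both have the form $t+O(t^{-1})$. Hence $\sigma_0=\sigma$. Therefore $\det(t-x_{i+1})=p_{i+1}$, and $t-x_{i+1}\sim M_{i+1}$ by Lemma \ref{l:border} (1). At the end, we correct the signs of the Pfaffians by Remark \ref{r:signs}.
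\end{proof}

\subsection{Regular elements of least multiplicity}
For $Q\in\Oh_c[t]$, let $\operatorname{ord}Q$ be the order of vanishing at $t=0$ of its reduction in $\C[t]$.

\begin{lem}\label{l:cost}
Let $Q\in\Oh_c[t]$ be even, with leading coefficient in $\C^\times$. Suppose that $Q(0)=\rho^2$ with $\rho\in\Oh_c$, and let $\operatorname{ord}Q=2k$. Then there are an $\Oh_c$-algebra $R$, free of rank $2^{\max(0,k-1)}$, and $f\in R[t]$ with $f\bar f=Q$ and $f(0)=\rho$.
\end{lem}

\begin{proof}
Divide the nonzero roots of the reduction of $Q$ into two disjoint sets interchanged by $t\mapsto-t$. Hensel's lemma gives $Q=Q_0G\bar G$ in $\Oh_c[t]$, where $Q_0$ is monic and even of degree $2k$ and $G(0)$ is a unit. If $k=0$, then $\rho=\pm G(0)$ and we take $f=\pm G$. If $k>0$, pull back $\Nm_k$ along the point $(Q_0,\rho/G(0))\in\fc_{2k}(\Oh_c)$. By Lemma \ref{l:norm}, this gives a free algebra of rank $2^{k-1}$ with a universal polynomial $g$. Take $f=\ii^kgG$.
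\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult} (2)]
Fix a cover $S$ attaining $\delta(c)$, and let $T$ be the set of odd $i\in S$ with $i<n$. In this proof, $p_i$ and $P_i$ belong to the tautological point of $\Oh_c$. Choose constants $\kappa_i\in\C^\times$ with $\kappa_1=1$, and put $q_i=\kappa_i^2p_i$. For odd $j$ with $1\leq j\leq n+1$, let
\[
A_j=\begin{cases}t&\text{if }j\in T\text{ or }j=n+1,\\ q_j&\text{otherwise.}\end{cases}
\]
Define
\[
\begin{array}{lll}
Q_i=q_i-A_{i-1}A_{i+1},&\rho_i=\kappa_iP_i&\text{for even }i\leq n,\\[2pt]
Q_i=q_{i-1}q_{i+1}-tq_i,&\rho_i=\rho_{i-1}\rho_{i+1}&\text{for }i\in T.
\end{array}
\]
Each $Q_i$ is even, and $Q_i(0)=\rho_i^2$. The constant $\kappa_i$ occurs in exactly one of the two terms of $Q_i$. So for a general choice of the constants, each $Q_i$ has leading coefficient in $\C^\times$, and $\operatorname{ord}Q_i$ is the smaller of the orders of its two terms.

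Lemma \ref{l:cost} gives algebras $R_i$, free of rank $2^{k_i}$, and $f_i\in R_i[t]$ with $f_i\bar f_i=Q_i$ and $f_i(0)=\rho_i$. We bound the exponents $k_i$ as follows.
\begin{itemize}
\item If $i\in S$ is even, then $\operatorname{ord}Q_i\leq m_i$, so $k_i\leq w_i$.
\item If $i\in T$, then $\operatorname{ord}Q_i\leq m_i+1$, so $k_i\leq w_i$.
\item If $i\notin S$ is even and $i\neq n-1$, then $A_{i-1}=A_{i+1}=t$, because $S$ is a cover and $q_1=t$. So $k_i=0$.
\item If $i=n-1\notin S$ is even, then $A_{i-1}=t$ and $n\in S$. So $\operatorname{ord}Q_i\leq m_n+1$ and $k_i\leq w_n$.
\end{itemize}
No element of $S$ is used twice, so $\sum k_i\leq\delta(c)$. Let $R$ be the quotient of the tensor product of the $R_i$ by a minimal prime. It is a domain containing $\Oh_c$, finite of rank at most $2^{\delta(c)}$. It is local because $\Oh_c$ is complete.

We now define a chain of matrices over $R[t]$. For odd $j\notin T$, let $M_j=(q_j)$. For even $i$, let
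\[
M_i=\begin{pmatrix}A_{i-1}&f_i\\-\bar f_i&A_{i+1}\end{pmatrix},\qquad\text{so that }\det M_i=q_i .
\]
For odd $j\notin T$, the matrix $M_j$ is a diagonal entry of each of its neighbours, and so it is adjacent to them.

Let $j\in T$. Then $M_{j\pm1}$ has a diagonal entry $t$. Using it to clear the nonconstant part of $f_{j\pm1}$, we see that $M_{j\pm1}$ is congruent to a matrix
\[
\begin{pmatrix}t&\rho_{j\pm1}\\-\rho_{j\pm1}&b_\pm\end{pmatrix},\qquad tb_\pm+\rho_{j\pm1}^2=q_{j\pm1}.
\]
Write $f_j=t\phi+\rho_{j-1}\rho_{j+1}$ with $\phi\in R[t]$, and put
\[
M_j=\begin{pmatrix}t&\rho_{j-1}&\rho_{j+1}\\-\rho_{j-1}&b_-&\phi\\-\rho_{j+1}&-\bar\phi&b_+\end{pmatrix}.
\]
The Schur complement of the entry $t$ is
$t^{-1}\left(\begin{smallmatrix}q_{j-1}&f_j\\ \bar f_j&q_{j+1}\end{smallmatrix}\right)$.
Hence $\det M_j=(q_{j-1}q_{j+1}-Q_j)/t=q_j$. By construction, $M_j$ is adjacent to $M_{j-1}$ and $M_{j+1}$.

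Proposition \ref{p:realize} gives $\tilde x\in\fg(R)$ over the tautological point. Its reduction $x\in\Phi^{-1}(c)$ has $\mult(x)\leq2^{\delta(c)}$ by Lemma \ref{l:mult} (2), and equality holds by part (1) of the theorem.

Finally, the cokernel of $t-x$ is that of the reduction of $M_n$. If $n$ is odd, then $M_n$ has size $1$, so this module is cyclic. If $n$ is even, then $M_n$ has size $2$ and an entry $t$, so the smaller invariant factor divides $t$. In both cases $x$ is regular by Remark \ref{r:regular}.
\end{proof}

\begin{cor}\label{c:sreg}
Let $c\in\fc$.
\begin{enumerate}
\item Every irreducible component of the scheme $\Phi^{-1}(c)$ has multiplicity divisible by $2^{\delta(c)}$, and some component has multiplicity exactly $2^{\delta(c)}$.
\item The fibre $\Phi^{-1}(c)$ contains a strongly regular element if and only if there is no $i$ with $m_i\geq3$ and $m_{i+1}\geq3$. The image of the strongly regular set is thus the complement of $n-3$ coordinate subspaces of codimension $3$.
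\end{enumerate}
\end{cor}

\begin{proof}
Let $\ell_Z$ be the multiplicity of a component $Z$. Then $\mult(x)=\sum_{Z\ni x}\ell_Z\,e(\mathcal O_{Z,x})$. For (1), apply Theorem \ref{thm:mult} first to a general point of each $Z$, and then to a point of multiplicity $2^{\delta(c)}$.

By the theorem, the fibre has a point of multiplicity $1$ if and only if $\delta(c)=0$. This holds exactly when the indices with $w_i=0$, that is, with $m_i\leq2$, form a cover. For each $i=3,\dots,n-1$, the condition $m_i,m_{i+1}\geq3$ says that three coordinates vanish: the coefficient of $t$ in the odd polynomial, and the Pfaffian and the coefficient of $t^2$ of the even one.
\end{proof}

\section{The nilfibre and multisections of $\Phi$}\label{s:multisections}

In this section, we show that the least multiplicity of the nilfibre is also the least degree of a multisection.

\subsection{The least degree}
For $c=0$ we have $w_{2l-1}=w_{2l}=l-1$. The even indices form a cover, and every cover meets each of the disjoint pairs $\{2l-1,2l\}$, $2\leq l\leq r$. Hence
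\begin{equation}\label{eq:deltazero}
\delta(0)=\sum_{l=1}^r(l-1)=\frac{r(r-1)}2 .
\end{equation}

\begin{thm}\label{thm:index}
The degree of every multisection of $\Phi$ is divisible by $2^{r(r-1)/2}$, and there is a multisection of exactly this degree.
\end{thm}

\begin{proof}
Carry out the construction of Section \ref{ss:deform} for $c=0$. The elements $a_{ij}$ and $y_i^2\Pi_i^2$ are algebraically independent, and there are $\dim\fc$ of them. They are algebraic over the field generated by the coordinates of $\tilde c$. So $\tilde c$ defines an embedding $\C(\fc)\to F$. For a multisection $X$, apply Proposition \ref{p:lower} to $\C(X)\otimes_{\C(\fc)}F$. Together with (\ref{eq:deltazero}), this proves divisibility.

For existence, pull back $\fc$ along $\Nm_l$ in each factor $\fc_{2l}$, and let $L$ be the function field of the resulting affine space. By Lemma \ref{l:norm}, $[L:\C(\fc)]=2^{r(r-1)/2}$. In $L[t]$ we have $p_{2l}=f\bar f$, where $f=f_{2l}$ is coprime to $\bar f$. Put
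\[
M_j=(p_j)\ \text{ for odd }j,\qquad M_{2l}=\begin{pmatrix}0&f\\-\bar f&0\end{pmatrix}.
\]
Averaging a B\'ezout identity with its conjugate gives $\gamma\in L[t]$ with $\gamma f+\bar\gamma\bar f=1$. For any odd $A\in L[t]$, replacing $e_1$ by $e_1+\gamma Ae_2$ changes the first diagonal entry of $M_{2l}$ to $A$. So $M_{2l}$ is adjacent to $(A)$ for every monic odd $A$, and in particular to its neighbours. Proposition \ref{p:realize} gives $x\in\fg(L)$ over the generic point of $\fc$. The closure of its image in $\fg$ is a multisection whose function field lies in $L$. By the first part, this function field equals $L$.
\end{proof}

On a regular adjoint orbit $O$, the component of $\Phi$ in $\fc_n$ is constant. The moment map of the integrable system on $O$ is $\Phi_O:O\to\fc_2\times\dots\times\fc_{n-1}$.

\begin{cor}\label{c:orbits}
Let $O$ be a regular adjoint orbit. The restriction of $\Phi_O$ to $\Hs_n\cap O$ is finite and flat of degree $2^d$. The degree of every multisection of $\Phi_O$ is divisible by $2^{s(s-1)/2}$, and this degree occurs.
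\end{cor}

\begin{proof}
The orbit $O$ is the set of regular elements in one fibre of $\fg\to\fc_n$, and this map is smooth along $O$ \cite{Ko}. So the first assertion follows from Theorem \ref{thm:hess} by base change. A multisection of $\Phi_O$ dominates a multisection for $\fso(n-1)$, which has rank $s$. This gives divisibility.

For existence, take $L$ and $M_1,\dots,M_{n-1}$ from the preceding proof for $\fso(n-1)$. If $n$ is odd, let $M_n=(p_n)$. If $n$ is even, write $p_n=f\bar f$ in $\C[t]$ and let $M_n=\left(\begin{smallmatrix}p_{n-1}&f\\-\bar f&0\end{smallmatrix}\right)$. In the latter case, the greatest common divisor of the entries divides $t$, since $p_{n-1}$ is generic. In both cases, the element of $\fg(L)$ given by Proposition \ref{p:realize} is regular by Remark \ref{r:regular}, and so it lies in $O(L)$.
\end{proof}

\subsection{Finite multisections}
By Theorems \ref{thm:hess} and \ref{thm:index}, the least degree of a multisection that is finite over $\fc$ lies between $2^{r(r-1)/2}$ and $2^d$. We end by showing that the lower bound is not always attained.

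\begin{prop}\label{p:five}
For $n=5$, no multisection of degree $2$ is finite over $\fc$.
\end{prop}

\begin{proof}
Suppose that there is one, and let $X$ be its normalization. Since $\C[\fc]$ is factorial, $X$ is obtained by adjoining the square root of a squarefree polynomial, so it is flat over $\fc$. Consider the line in $\fc$ given by $p_i=t^i$ for $i\leq4$ and $p_5=t^5+\beta t$, $\beta\in\C$. We have $\delta=1$ at each of its points. By Lemma \ref{l:mult} (2) and Theorem \ref{thm:mult}, $X$ has exactly one point over each of them. The reduced preimage of the line is thus finite and bijective over the line, hence isomorphic to it. We obtain a matrix $x(\beta)\in\fg(\C[\beta])$ over the line.

Restrict $X$ to the subspace of $\fc$ on which $p_5$ is fixed. Complete at the point over the line, and divide by a minimal prime. Lemma \ref{l:mult} (2) for $\fso(4)$ then shows that each $x_4(\beta)$ has multiplicity at most $2$ in the nilfibre of $\fso(4)$. All components of this nilfibre have even multiplicity by Corollary \ref{c:sreg}. So the curve $x_4(\beta)$ lies in one component and meets no other.

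Identify $\fso(4)$ with $\fsl(2)\oplus\fsl(2)$ acting on $\C^2\otimes\C^2$, so that $\fso(3)$ is the diagonal and $\fso(2)$ is spanned by a semisimple element $(H,H)$. The nilfibre is given by
\[
\langle u,u\rangle=\langle v,v\rangle=\langle u,v\rangle=\langle u+v,H\rangle=0,
\]
where $\langle\,,\rangle$ is the trace form. Isotropic subspaces of $\fsl(2)$ have dimension at most $1$. So if $z_\pm$ are root vectors for $H$, the components are
\[
Z_\pm=\{(az_\pm,bz_\pm):a,b\in\C\},\qquad Z_0=\{(u,-u):u\text{ nilpotent}\}.
\]
Let $\eta\in\C[\beta]^4$ be the last column of $x(\beta)$ without its final entry. From $p_5=t^4\big(t+\eta^\top(t-x_4)^{-1}\eta\big)$ we get $\beta=\eta^\top x_4^2\eta$. Here $x_4^2=2u\otimes v$ is symmetric of rank at most $1$.

Suppose that the curve lies in $Z_0$. It avoids the origin, so $x_4^2$ has rank $1$ for every $\beta$. Then $x_4^2=\xi\xi^\top$ with $\xi\in\C[\beta]^4$, and $\beta=(\xi^\top\eta)^2$. Suppose instead that the curve lies in $Z_\pm$. Then $\beta=ab\,(\xi^\top\eta)^2$ with $\xi$ constant and $a,b\in\C[\beta]$. The curve avoids $Z_0$, so $a+b$ is a nonzero constant, and therefore $ab$ has even degree. In both cases the polynomial $\beta$ has even degree, which is a contradiction.
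\end{proof}

\end{document}
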